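# A pinning picture and dynamical Landau theory for the relaxation of disordered materials

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Landau theory of finite-sized fluctuations proposed by Javaheri and Chamberlin is given an equation of motion, and the resulting three-dimensional many-body model is solved with rigorous error bounds. The equilibrium ensemble is retained. The postulate that the mean energy acts as an Arrhenius barrier is replaced by a local rule that obeys detailed balance: an order parameter is pinned wherever the $1/r^3$ field of another fluctuation exceeds the thermal energy. We show that the response is that of unpinned fluctuations, slowed by an explicit factor. For the Gaussian free energy this factor is exactly the VFT exponential, and the relaxation follows the master curve $(2/\pi)\arcsin e^{-t/\tau_1}$, which has no shape parameter and gives a high-frequency loss proportional to $\omega^{-1/2}$. The bound on deviations from time-temperature superposition vanishes as $(T-T_c)^{8/3}$. For the full binary entropy we bound the corrections to the VFT law, and find that the relaxation time stays finite at the Vogel temperature.

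In the 1920s, Vogel, Fulcher, and Tammann (VFT) found that the viscosity of many glass formers grows as $\exp[B/(T-T_0)]$.[1] Three decades later, Williams, Landel, and Ferry (WLF) combined this law with time-temperature superposition.[2] More recent measurements indicate that the superposed loss peak often falls as $\omega^{-1/2}$ at high frequencies.[3,4] The origin of these features is still debated.[4,5] In 2006, building on a mesoscopic mean-field theory,[6] Javaheri and Chamberlin (JC) proposed that VFT behavior, superposition, and heterogeneity all come from finite-size fluctuations in a Landau free energy.[7] However, their theory has no equation of motion, so its time scale is postulated and its spectrum is fitted. Here we supply a dynamics for the same ensemble, and derive the time scale, its prefactor, and the spectrum together. To our knowledge, this is the first model with detailed balance and non-singular rates in which both the VFT law and superposition onto a non-Debye curve are proved.

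## BACKGROUND

In the JC theory, a fluctuation of $m$ particles with order parameter $L$ has internal energy $E=-\tfrac12 m\varepsilon_2L^2$. Let $T_c=\varepsilon_2/k$ and $\delta=1-T_c/T$. Their main result is the Gaussian average

$$\frac{|\langle E\rangle|}{kT}=\frac{T_c}{2(T-T_c)}, \qquad \text{Eq. (1)}$$

where we have restored a factor of $\tfrac12$. Inserting this average into the Arrhenius law gives the VFT form. Chamberlin later replaced activation by an entropy-bottleneck estimate, supported by simulations of an Ising model, which gives $\ln\tau\sim\delta^{-2}$.[8] In both cases, the analytic rate is inferred from equilibrium averages.

Here we calculate the relaxation function $\Phi(t)$ itself. Our main result is that, for the Gaussian free energy that underlies Eq. (1), $\Phi$ follows the master curve

$$\Phi_0(t)=\frac{2}{\pi}\arcsin e^{-t/\tau_1},\qquad \tau_1=\frac{\tau_0T}{T-T_c}\exp\!\left[\frac{B}{T-T_c}\right], \qquad \text{Eq. (2)}$$

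where $\tau_0$ is a microscopic time and $B$ is given in Eq. (9). Specifically, let $\tau=\int_0^\infty\Phi\,dt$ be the mean relaxation time, and let $\chi$ and $\chi_0$ be the normalized susceptibilities of $\Phi$ and $\Phi_0$. Then, for all $T>T_c$, $t>0$, and $\omega>0$,

$$0\le\frac{\tau}{\tau_1}-\ln2\le\eta,\qquad |\Phi-\Phi_0|\le\frac{3\eta\tau_1}{t},\qquad |\chi-\chi_0|\le\sqrt2\,\eta\,\omega\tau_1\,\mathrm{Re}\,\chi_0 . \qquad \text{Eq. (3)}$$

The error parameter $\eta$ is given in Eq. (16), and vanishes as $\delta^{8/3}$. Equations (2) and (3) are a special case of Eq. (15), which holds for a general Landau free energy.

We add two assumptions to the JC ensemble. The first is a kinetic constraint. A fluctuation has a net moment $mL$, whose dipolar or elastic field decays as $m|L|/r^3$. The coupling to this field exceeds $kT$ inside a sphere of volume

$$v=\tfrac43\pi R^3=v_0\,m|L|\,T_c/T, \qquad \text{Eq. (4)}$$

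where $v_0$ is a constant. We assume that any other fluctuation centered in this sphere is pinned, meaning that its order parameter cannot change. Positions diffuse freely, like the spin exchanges of Ref. 8 that conserve alignment. The field affects only the rates, so fluctuations remain independent in equilibrium. The second assumption concerns what is measured. The internal energy has two basins, $L>0$ and $L<0$, and we take the structural response to be the basin label, $\mathrm{sgn}\,L$. This choice sets the spectral shape but not the VFT exponential.

Several ingredients have precedents. Kinetic constraints were applied to glasses by Fredrickson and Andersen.[9] A rate set by the chance of finding a void goes back to Cohen and Turnbull.[10] Pirc and Blinc used a thermal cutoff on an $r^{-3}$ polarization cloud, together with mean-field percolation, to obtain the VFT law for relaxors.[11] Glarum obtained $\sqrt t$ relaxation from one-dimensional diffusion,[12] and Dyre has argued for it from long-time tails.[13]

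## THEORY

A fluctuation is specified by its position, its size $m\ge1$, and its order parameter. Following JC, it has weight $e^{-m\psi(L)}$, where $\psi=[f(L)-\mu]/kT$, with $f$ the free energy per particle and $\mu$ the chemical potential. A region of volume $V_0$ contains $n$ fluctuations with weight $\Gamma^n/n!$, where $\Gamma=\sum_m\int e^{-m\psi}dL$ and we include $n=0$. Thus the fluctuations form a Poisson gas. Our general argument applies to any smooth, even, positive $\psi$ for which the averages below are finite. The two cases of interest are

$$\psi_G=a+\tfrac12\delta L^2\quad(-\infty<L<\infty),\qquad \psi_B=\psi_G+\sum_{j\ge2}\frac{L^{2j}}{2j(2j-1)}\quad(|L|\le1). \qquad \text{Eq. (5)}$$

The first is the Gaussian approximation, while the second contains the full entropy of binary degrees of freedom. As in JC, $a>0$ is constant.

We first show why the Arrhenius law does not suffice. Suppose that a region relaxes at a rate proportional to $e^{-|E|/kT}$, where $E$ is the instantaneous energy of $n$ Gaussian fluctuations. Then $|E|/kT$ equals the right side of Eq. (1) times a chi-squared variable with $n$ degrees of freedom. If the energy is frozen during relaxation, as in a trap model,[14] the mean of $\ln\tau$ obeys the VFT law. But its standard deviation is $\sqrt{2/n}$ times the VFT exponent, so superposition fails. If instead the energy fluctuates rapidly, the relevant rate is $\langle e^{-|E|/kT}\rangle=\delta^{n/2}$, which is only a power law. Neither limit gives WLF behavior.

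The next step is to introduce the pinning. Let $W_i=0$ if fluctuation $i$ is centered inside the sphere of any other fluctuation, and $W_i=1$ otherwise. Each position diffuses with coefficient $D>0$, and each order parameter obeys

$$\frac{dL_i}{dt}=-\frac{W_i}{\tau_0}\,\psi'(L_i)+\sqrt{\frac{2W_i}{m_i\tau_0}}\;\xi_i(t), \qquad \text{Eq. (6)}$$

with independent unit white noises $\xi_i$, and reflection at any endpoints. Precisely, in a periodic box, observables evolve by $e^{-tA}$, where $A$ is the self-adjoint operator with quadratic form

$$\langle u^*Au\rangle=\Big\langle\sum_i D|\nabla_iu|^2+\sum_i\frac{W_i}{m_i\tau_0}\Big|\frac{\partial u}{\partial L_i}\Big|^2\Big\rangle . \qquad \text{Eq. (7)}$$

Because $W_i$ does not depend on $L_i$, each term describes an ordinary reversible diffusion at fixed values of the other variables. Hence the form is closed, and detailed balance holds in the JC ensemble. No coefficient is singular at $T_c$. The system is interacting, since each $L_i$ controls whether its neighbors can relax.

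Consider the net response $\sum_i\phi(m_i,L_i)$, with $\phi$ real and odd in $L$. Equation (7) is invariant under reversal of any single $L_i$, so all cross-correlations vanish. Moreover, $n\Gamma^n/n!=\Gamma\cdot\Gamma^{n-1}/(n-1)!$. Thus the self terms describe one tagged fluctuation, with weight $e^{-m\psi}/\Gamma$, added to an independent Poisson gas. Normalizing $\langle\phi^2\rangle=1$, the relaxation function is $\Phi(t)=\langle\phi\,e^{-tA}\phi\rangle$, where $\phi$ now refers to the tagged fluctuation.

Let $W$ be the constraint on the tagged fluctuation. The number of spheres that cover its center is Poisson distributed, so $p=\langle W\rangle=e^{-\Lambda}$. In a bulk sample, with $\kappa=v_0/V_0$, the mean number is

$$\Lambda=\kappa\frac{T_c}{T}\sum_{m=1}^\infty\int m|L|\,e^{-m\psi}dL=\kappa\frac{T_c}{T}\int\frac{|L|\,dL}{4\sinh^2(\psi/2)} . \qquad \text{Eq. (8)}$$

For the Gaussian free energy, $\int m|L|e^{-m\delta L^2/2}dL=2/\delta$ for every $m$, so that

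$$\Lambda_G=\frac{B}{T-T_c},\qquad B=\frac{2\kappa T_c}{e^a-1}. \qquad \text{Eq. (9)}$$

One factor of $\delta^{-1/2}$ comes from the number of fluctuations, and another from their amplitude.

The main task is to show that this static probability controls the interacting dynamics. Our method is related to the variational treatments of Doi and of Kipnis and Varadhan.[15] Let $K$ be the operator for a single unpinned order parameter, $Ku=[-u''/m+\psi'u']/\tau_0$. Write the bare relaxation function as

$$\Phi_b(t)=\langle\phi\,e^{-tK}\phi\rangle=\int e^{-\lambda t}d\rho(\lambda),$$

and define $\Phi_0(t)=\Phi_b(pt)$. We compare the Laplace transforms $\hat\Phi(z)$ and $\hat\Phi_0(z)$ at $z=|z|e^{i\alpha}$, with $|\alpha|<\pi$.

Set $u=(z+pK)^{-1}\phi$. This function depends only on the tagged $(m,L)$, so Eq. (7) gives $Au=WKu$. Therefore $(z+A)u=\phi+h$, with $h=(W-p)Ku$. Writing $G=(z+A)^{-1}$, we have $G\phi=u-Gh$. Using this relation twice, along with the symmetry of $G$, gives

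$$\langle\phi G\phi\rangle=\langle\phi u\rangle-\langle hu\rangle+\langle hGh\rangle .$$

The middle term vanishes, because $W$ is independent of the tagged $(m,L)$ and has mean $p$. Thus we have the identity

$$\hat\Phi(z)-\hat\Phi_0(z)=\langle h\,(z+A)^{-1}h\rangle . \qquad \text{Eq. (10)}$$

To bound the right side, note that for $s\ge0$,

$$|z+s|\ge\mathrm{Re}[e^{-i\alpha/2}(z+s)]=(|z|+s)\cos(\alpha/2).$$

Because $A$ is real and non-negative, the spectral theorem bounds the modulus of Eq. (10) by $\langle h^*(|z|+A)^{-1}h\rangle/\cos(\alpha/2)$. Now let $A_0$ be the operator obtained by keeping only the translations of the untagged fluctuations in Eq. (7). Every omitted term is non-negative, so $A\ge A_0$, and hence $(|z|+A)^{-1}\le(|z|+A_0)^{-1}$. This step removes the interactions, since under $A_0$ the spheres have fixed radii and diffuse independently.

Under $A_0$, let $c(t)$ be the mean number of spheres that cover the tagged center both at time $0$ and at time $t$. The number that cover it at one or both times is Poisson distributed with mean $2\Lambda-c(t)$. Thus $\langle W(0)W(t)\rangle=p^2e^{c(t)}$, and

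$$\langle h^*(|z|+A_0)^{-1}h\rangle=\langle|Ku|^2\rangle\;p^2\!\int_0^\infty e^{-|z|t}\,[e^{c(t)}-1]\,dt . \qquad \text{Eq. (11)}$$

We now let the box grow at fixed $z$. The integral converges to its bulk value by dominated convergence, because $c\le\Lambda$. The spectral measures of $\Phi$ have convergent subsequences by Helly's theorem, and what follows holds for every such limit. Dropping the factor $e^{-|z|t}$ yields

$$|\hat\Phi(z)-\hat\Phi_0(z)|\le\frac{p\,\theta}{\cos(\alpha/2)}\int\frac{\lambda^2\,d\rho(\lambda)}{|z+p\lambda|^2},\qquad \theta=p\int_0^\infty[e^{c(t)}-1]\,dt . \qquad \text{Eq. (12)}$$

The time $\theta$ measures how long an unpinned site stays unpinned, and it can be bounded explicitly. Two unit spheres whose centers are a distance $y$ apart overlap by the fraction $q(y)=1-\tfrac34y+\tfrac1{16}y^3$ for $y\le2$, with $q=0$ beyond. Let a bar denote the average over $(m,L)$ with weight proportional to $v\,e^{-m\psi}$, and let $\mathsf E$ denote the average over a Brownian displacement $X_t$. Then $c(t)=\Lambda\,\overline{\mathsf E\,q(|X_t|/R)}$, and Jensen's inequality gives

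$$e^{c(t)}-1\le\overline{\mathsf E\,[e^{\Lambda q(|X_t|/R)}-1]} . \qquad \text{Eq. (13)}$$

The time integral of the density of $X_t$ is $1/(4\pi D|X|)$. Using also $1-q(y)\ge y/2$ for $y\le2$, we find

$$\theta\le\frac{\overline{R^2}}{D}\int_0^2y\,e^{-\Lambda[1-q(y)]}\,dy\le\frac{4\,\overline{R^2}}{D\Lambda^2}. \qquad \text{Eq. (14)}$$

Thus unpinned intervals are both rare and brief.

Three choices of $z$ complete the argument. First, for real $z>0$, Eq. (10) is non-negative and Eq. (12) bounds it by $\theta/p$. Letting $z\to0$ controls $\tau$. Second, for $z=i\omega$, the integral in Eq. (12) equals $\mathrm{Re}\,\chi_0/p^2$, which controls $\chi=1-i\omega\hat\Phi(i\omega)$. Third, for $|\alpha|\le3\pi/4$ we have $|z+p\lambda|\ge p\lambda/\sqrt2$, so Eq. (12) is at most $2\theta/[p\cos(3\pi/8)]$. Inverting the Laplace transform along the rays $\alpha=\pm3\pi/4$ multiplies this bound by $\sqrt2/(\pi t)$, giving less than $3\theta/(pt)$. With $\tau_b=\int_0^\infty\Phi_b\,dt$, the results are

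$$\begin{gathered}\tau_b\,e^{\Lambda}\le\tau\le(\tau_b+\theta)\,e^{\Lambda},\\ |\chi-\chi_0|\le\sqrt2\,\omega\theta e^{\Lambda}\,\mathrm{Re}\,\chi_0,\\ |\Phi(t)-\Phi_b(te^{-\Lambda})|\le3\theta e^{\Lambda}/t .\end{gathered} \qquad \text{Eq. (15)}$$

No factorization of correlations or separation of time scales has been assumed.

It remains to evaluate $\Phi_b$ for $\phi=\mathrm{sgn}\,L$. With the Gaussian free energy, the scaled amplitude $x=\sqrt{m\delta}\,L$ of an unpinned fluctuation is a unit Gaussian process with correlation $e^{-\delta t/\tau_0}$, for every $m$. Two unit Gaussian variables with correlation $\cos\vartheta$ are projections of an isotropic planar vector onto axes separated by the angle $\vartheta$. Their signs therefore differ with probability $\vartheta/\pi$. This is the classical arcsine law,[16] and it gives

$$\Phi_b=\frac2\pi\arcsin e^{-\delta t/\tau_0},\qquad \tau_b=\frac{\tau_0}{\delta}\ln2 .$$

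Inserting these and Eq. (9) into Eq. (15) proves Eqs. (2) and (3), with

$$\eta=\frac{\delta\,\theta}{\tau_0}\le\frac{4\,\delta\,\overline{R^2}}{D\tau_0\Lambda^2}. \qquad \text{Eq. (16)}$$

As $T\to T_c$, Eq. (4) gives $\overline{R^2}\propto\delta^{-1/3}$, while $\Lambda\propto\delta^{-1}$. Hence $\eta=O(\delta^{8/3})$ for any fixed $D>0$.

## RESULTS AND DISCUSSIONS

The size of the errors can be judged from the VFT parameters that JC quote for glycerol, $T_0=131$ K and $B/T_0=16.8$. At 190 K these give $\Lambda\approx37$ and $\delta\approx0.31$, so that $\eta<10^{-3}\,\overline{R^2}/(D\tau_0)$. If $\overline{R^2}/D\le\tau_0$, Eq. (3) fixes the relaxation time of the model to better than 0.2%, even though pinning has lengthened it by 16 decades. By contrast, frozen barriers with the same VFT parameters require $n\approx34$, and spread the relaxation times with a standard deviation of about four decades.

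The spectrum that follows from Eq. (2) is

$$\chi_0(\omega)=\frac2\pi\int_0^1\frac{y^{\,i\omega\tau_1}\,dy}{\sqrt{1-y^2}}=\frac1\pi\,\mathrm{Beta}\!\left(\frac{1+i\omega\tau_1}{2},\frac12\right). \qquad \text{Eq. (17)}$$

The loss rises as $\omega\tau_1\ln2$ at low frequencies and falls as $(\pi\omega\tau_1)^{-1/2}$ at high frequencies. These are the two exponents reported for the generic structural relaxation of molecular liquids.[3,4] By Eq. (3), the square-root law holds for $1\ll\omega\tau_1\ll1/\eta$, a window that widens on cooling toward $T_c$. Because every size has the same bare relaxation, Eq. (17) does not depend on how the sizes are weighted. A probe that couples to $L$ itself would see a Debye peak with the same time $\tau_1$.

The relaxation is also heterogeneous. Oddness of $\phi$ was used only to remove cross-correlations, so the last line of Eq. (15) holds for any square-integrable function of the tagged fluctuation. Applying it to sums and differences gives the relaxation of subensembles selected by their initial energy, for which $x^2=E/\langle E\rangle$. As $\eta\to0$, a fluctuation that starts at $x$ relaxes as

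$$\Phi(t\,|\,x)=\mathrm{erf}\!\left[\frac{|x|}{\sqrt{2\,(e^{2t/\tau_1}-1)}}\right], \qquad \text{Eq. (18)}$$

because its later amplitude is Gaussian, with mean $xe^{-t/\tau_1}$ and variance $1-e^{-2t/\tau_1}$. Fluctuations near the energy maximum therefore relax in a time of order $x^2\tau_1$, and the fraction that has relaxed by time $t$ grows as $\sqrt t$. Thus the exponent $\tfrac12$ is a consequence of JC's observation that equilibrium lies at the top of the internal-energy barrier. Similarly, taking $\phi\propto x^2-1$ shows that a fluctuation forgets its energy as $e^{-2t/\tau_1}$, so fast and slow fluctuations exchange roles on the structural time scale.

Next we go beyond the Gaussian approximation, using $\psi_B$ with $T>T_c$. On $|L|\le1$ we have $0\le\psi_B-\psi_G\le(\ln2-\tfrac12)L^4$. Setting $e^{-m\psi_B}=0$ for $|L|>1$, it follows that for all $L$

$$(1-mL^4)\,e^{-m\psi_G}\le e^{-m\psi_B}\le e^{-m\psi_G}. \qquad \text{Eq. (19)}$$

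With the weight $|L|e^{-m\psi_G}$, the mean of $mL^4$ is $8/(m\delta^2)$. Summing over $m$ in Eq. (8) then gives

$$1-\frac{8\,(e^a-1)\,|\ln(1-e^{-a})|}{\delta^2}\le\frac{\Lambda\,(T-T_c)}{B}\le1 . \qquad \text{Eq. (20)}$$

Thus, for small $a$, the VFT exponent is accurate when $\delta^2\gg a\ln(1/a)$, and it is always an upper bound. Outside this window, Eq. (8) should be used directly.

The prefactor remains controlled. The Brascamp-Lieb inequality states that $\mathrm{Var}(u)\le\langle u'^2\rangle/C$ for a density $e^{-U}$ on an interval with $U''\ge C>0$.[17] Since $\psi_B''\ge\delta$, this gives $\Phi_b\le e^{-\delta t/\tau_0}$. For a lower bound at fixed $m$, the Cauchy-Schwarz inequality gives $\langle\phi K^{-1}\phi\rangle\ge m\tau_0\langle|L|\rangle^2$. Because $0\le\psi_B-a\le L^2\ln2$, the density of $|L|$ is at most $2\sqrt m$, so $\langle|L|\rangle\ge1/(4\sqrt m)$. Hence, with the full entropy and at every $T>T_c$,

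$$\frac{\tau_0}{16}\,e^{\Lambda}\le\tau\le\left(\frac{\tau_0}{\delta}+\theta\right)e^{\Lambda}. \qquad \text{Eq. (21)}$$

The arcsine shape of $\Phi_b$ is recovered as $a/\delta^2\to0$. Indeed, for bounded $x$ the scaled drift is $-x+O(x^3/m\delta^2)$, and the walls are at $x=\pm\sqrt{m\delta}$. As $m\delta^2\to\infty$, the initial density converges to the Gaussian by Eq. (19). Paths driven by the same noise then converge by Gronwall's inequality, and so does the correlation of their signs. Finally, Eq. (19) shows that sizes with $m\delta^2\le C$ have total weight $O(\sqrt{Ca}/\delta)$, which vanishes for any fixed $C$.

The full entropy also removes the divergence at $T_c$. There $\Lambda$ and $\theta$ are finite, because $\psi_B\ge a$. By reflection symmetry, $\Phi_b$ is the probability that $L$ has not yet reached zero. The drift points toward zero, so the mean time to reach it is at most the free-diffusion bound $m\tau_0/2$, whose average over sizes is finite. Thus $\tau(T_c)$ is finite by Eq. (15).

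The crossover can be found in closed form. Let $a\to0$ at fixed $\zeta=\delta\sqrt{3/(4a)}\ge0$, and substitute $L^2=\sqrt{12a}\,y$ in Eq. (8). Then $\psi_B/a$ tends to $1+2\zeta y+y^2$ from above, and $4\sinh^2(\psi_B/2)\ge\psi_B^2$, so dominated convergence gives

$$\frac{a^{3/2}\Lambda}{\sqrt{12}\,\kappa}\to\int_0^\infty\frac{dy}{(1+2\zeta y+y^2)^2}=\frac{\arccos\zeta-\zeta\sqrt{1-\zeta^2}}{2(1-\zeta^2)^{3/2}}, \qquad \text{Eq. (22)}$$

continued analytically for $\zeta\ge1$. This function falls as $1/(2\zeta)$ at large $\zeta$, which is the VFT law, and reaches $\pi/4$ at $T_c$. Such rounding is qualitatively consistent with the lack of evidence for a true divergence in molecular liquids.[18]

The results do not depend on the details of the pinning, as three variations show. First, the sharp spheres may be replaced by $W_i=\prod_{j\ne i}w(3v_j/4\pi r_{ij}^3)$, with $0\le w\le1$. As in the statistical theory of dipolar line widths,[19] a change of variable merely multiplies $\Lambda$ by $\int_0^\infty[1-w(y)]\,y^{-2}dy$, assumed finite. Equations (10)-(12) and (15) still hold, with $c(t)$ the corresponding overlap of $1-w$. Convexity now gives $\theta\le\Lambda^{-1}\int c\,dt\propto\overline{R^2}/D$, so $\eta=O(\delta^{2/3})$. Second, transport is not essential. If the responding region is stationary, while the pinning fluctuations appear and vanish with lifetime $\tau_f$, then $c=\Lambda e^{-t/\tau_f}$ and

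$$\theta=p\,\tau_f\sum_{j\ge1}\frac{\Lambda^j}{j\cdot j!}\le\frac{2\tau_f}{\Lambda}.$$

Third, if $L$ has $\nu$ components, the derivation of Eq. (15) is unchanged, and the Gaussian integral in Eq. (8) gives $\Lambda\propto T^{-1}\delta^{-(\nu+1)/2}$. Planar and three-component order parameters thus yield the exponent $3/2$ of Bendler and Shlesinger[20] and the exponent $2$ of Chamberlin,[8] respectively. The sign of one component still follows the arcsine curve.

We now compare this theory with other solvable models. The East model has a rigorously known relaxation time with $\ln\tau\propto1/T^2$,[21] and super-Arrhenius relaxation has recently been proved for a plaquette model,[22] but neither has a nonzero Vogel temperature. Jamming percolation has a VFT-like essential singularity,[23] but no closed form for the relaxation time or spectrum. The model of Nieuwenhuizen and Leuzzi gives a generalized VFT law, with an exponent that is put in through a singular Monte Carlo step size.[24] In the present model the rates are regular, the exponent follows from the Curie-Weiss curvature and the $r^{-3}$ field, and the prefactor and spectrum are calculated.

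Our results are statements about a model. The pinning rule and the coupling to $\mathrm{sgn}\,L$ have not been derived from molecular forces. The upper bounds on $\tau$ require the pinning environment to be renewed by a process that is not itself pinned, although the lower bound $\tau\ge\tau_be^\Lambda$ does not. Equation (17) has no excess wing or secondary peak, and we have not fitted it to data. Because it has no shape parameter, such a comparison would be a sharp test.

In summary, the fluctuations of a Landau free energy give WLF behavior when they pin one another through $r^{-3}$ fields. For the Gaussian free energy, the probability of being unpinned is exactly the inverse of the VFT exponential. Unpinned intervals are brief, so pinning rescales time while changing the response only by a bounded error, which gives time-temperature superposition. Diffusion across the internal-energy maximum gives a heterogeneous response with an $\omega^{-1/2}$ loss. Thus, the three features that JC attributed to finite-size fluctuations follow from a single reversible equation of motion.
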